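# Cake Eating Is Robust Envy-Free and Group Strategyproof: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aziz and Ye showed that their Controlled Cake Eating Algorithm (CCEA) is polynomial-time, robust envy-free and non-wasteful for piecewise constant valuations. They also showed that, for piecewise uniform valuations, CCEA and their Market Equilibrium Algorithm (MEA) are Pareto optimal and group strategyproof. We derive these results from one condition on pairs of agents. Group strategyproofness, in its strong form, follows from a single counting argument with no induction over bottleneck sets. The same argument shows that the two algorithms give equal utilities on piecewise uniform valuations, without constructing market prices. The only outside tools are Hall's theorem and linear programming.

## 1 Introduction

Cake cutting models the division of a heterogeneous divisible resource among agents who value its parts differently. One would like an algorithm to be fair, efficient and immune to misreports. Chen, Lai, Parkes and Procaccia [8] achieved all three for piecewise uniform valuations. Aziz and Ye [4] generalized that mechanism to piecewise constant valuations in two ways, CCEA and MEA, and strengthened both its fairness and its incentive guarantee.

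Their analysis imports fairness from the theory of random assignments, and obtains the incentive guarantee by following the algorithm through its rounds. We ask instead: *which property of the final allocation is responsible for these guarantees?* The answer gives short proofs of their two main theorems on CCEA, which are Theorems 1 and 3 of [4].

**Theorem 1.** *On piecewise constant valuations, CCEA is a discrete polynomial-time algorithm whose output is robust envy-free and non-wasteful.*

**Theorem 2.** *On piecewise uniform valuations, CCEA and MEA are discrete, polynomial-time and group strategyproof, and their outputs are robust envy-free and Pareto optimal.*

We call the relevant property *balance*. For piecewise uniform valuations it says that nothing is wasted, and that no agent holds cake desired by an agent with a shorter piece. The property itself is known from random assignments [12, 13]. Our main contribution is Lemma 2, a direct proof that every rule returning balanced allocations is group strategyproof on this domain. Table 1 compares the two proofs.

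| Step | Aziz and Ye [4] | This paper |
|---|---|---|
| Robust envy-freeness | imported from random assignments | one chain of inequalities (Lemma 1) |
| Group strategyproofness | three lemmas inside an induction on bottleneck sets | one count (Lemma 2) |
| Agreement of CCEA and MEA | equilibrium prices, minimum cuts and a second induction | one transfer, then Lemma 2 with no misreports |
| Pareto optimality | imported from [8] | a sum of lengths |

*Table 1. The steps of the two proofs.*

Theorem 2 of [4], on MEA for piecewise constant valuations, is covered by a standard argument in Remark 2. We do not treat the randomized dictatorship or the impossibility results of [4].

## 2 Preliminaries

### 2.1 Cake cutting setting

The cake is $[0,1)$ and the agents are $N=\{1,\dots,n\}$. A *piece* is a finite union of intervals $[a,b)$. This convention affects only endpoints, and it gives every nonempty piece positive length. We write $|P|$ for the length of a piece and $\#T$ for the size of a set of agents. An *allocation* $X=(X_1,\dots,X_n)$ consists of disjoint pieces.

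### 2.2 Preference functions

Agent $i$ has a density $v_i\ge0$, values a piece $P$ at $V_i(P)=\int_Pv_i$, and *desires* $D_i=\{x:v_i(x)>0\}$. Put $D=\bigcup_iD_i$.

Densities are *piecewise constant* and are given by their breakpoints and values, which are rational whenever running time is discussed. The breakpoints of all agents cut $D$ into $m$ *basic intervals*, on each of which every density is constant. A density is *piecewise uniform* if it equals one constant $k_i>0$ on $D_i$. In that case $V_i(P)=k_i|P\cap D_i|$.

A density $v'$ is *ordinally equivalent* to $v_i$ if, for all $x,y$,
$$v_i(x)\ge v_i(y)>0\iff v'(x)\ge v'(y)>0 .$$
Such a $v'$ is positive exactly on $D_i$ and is constant on each basic interval.

### 2.3 Properties of allocations and algorithms

An allocation $X$ is

- *robust envy-free* if $\int_{X_i}v'\ge\int_{X_j}v'$ for all $i,j$ and all $v'$ ordinally equivalent to $v_i$;
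- *non-wasteful* if each point of $D$ goes to an agent who desires it;
- *Pareto optimal* if no allocation is at least as good for every agent and better for some agent.

An algorithm is *discrete* if it stops after finitely many steps and cuts. It is *group strategyproof* on a class of valuations if no coalition can misreport within that class so that none of its members loses and at least one gains. The *weak* version excludes only misreports by which all members gain.

As in [4, 8], there is free disposal: cake that nobody reports as desired is discarded.

### 2.4 Two standard facts

We use the following form of Hall's theorem [10]. Let $M_i$ be finitely many pieces and let $d_i\ge0$. If $\sum_{i\in T}d_i\le|\bigcup_{i\in T}M_i|$ for every set $T$ of indices, then there are disjoint pieces $Z_i\subseteq M_i$ with $|Z_i|=d_i$.

We also use the fact that rational linear programs can be solved exactly in polynomial time [15].

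## 3 A condition from random assignments

Given an allocation $X$ and a point $x\in D_i$, let
$$t_i(x)=\bigl|\{y\in X_i: v_i(y)\ge v_i(x)\}\bigr|$$
be the amount of cake that $i$ holds and likes at least as much as $x$.

**Definition 1.** An allocation $X$ is *balanced* if

- **(B1)** $X_i\subseteq D_i$ for all $i$, and $\bigcup_iX_i=D$;
- **(B2)** $t_j(x)\le t_i(x)$ whenever $x\in X_j\cap D_i$.

Condition (B2) is the *ordinal fairness* of Hashimoto et al. [12] and Heo and Yılmaz [13], stated for a cake.

**Lemma 1.** *Every balanced allocation is robust envy-free and non-wasteful.*

For piecewise uniform valuations, (B1) gives $t_i(x)=|X_i|$ on $D_i$. Hence (B2) becomes
$$X_j\cap D_i\ne\emptyset\ \Longrightarrow\ |X_j|\le|X_i|. \tag{1}$$

The next lemma says that if no liar loses, then nobody gains.

**Lemma 2.** *Let $X$ and $Y$ be balanced for piecewise uniform profiles with desired sets $(D_i)$ and $(D'_i)$ respectively. Suppose that $|Y_i\cap D_i|\ge|X_i|$ whenever $D'_i\ne D_i$. Then $|Y_i\cap D_i|\le|X_i|$ for every agent $i$.*

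The idea is to look at the agents whose pieces get shorter. Applying (1) once in each allocation shows that the other agents take no truly desired cake from them. The other agents can therefore only redistribute what they already had. All proofs are in the appendix.

## 4 CCEA — Controlled Cake Eating Algorithm

In CCEA the agents eat their favourite remaining cake at equal speed. Aziz and Ye specify it through the algorithm of [2], which also allows endowments. Theorems 1 and 2 involve no endowments, and in that case, as they explain, CCEA is the extended probabilistic serial algorithm [5, 14] run on the basic intervals. Algorithm 1 writes this out. We assume none of its properties.

> **Algorithm 1 (CCEA).** Start with $R=D$ and all $X_i$ empty. While $R\neq\emptyset$, perform the following round.
>
> 1. Let $A$ be the set of *active* agents, those who desire some of $R$. For $i\in A$, let the *menu* $M_i$ be the part of $R$ on which $v_i$ is largest. Write $M(T)=\bigcup_{i\in T}M_i$.
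> 2. Compute
> $$\tau=\min_{\emptyset\ne T\subseteq A}\frac{|M(T)|+\sum_{i\in T}|X_i|}{\#T}, \tag{2}$$
> and let the *bottleneck set* $B$ be a minimizer of largest size.
> 3. Divide $M(B)$ among the agents of $B$, giving each $i\in B$ cake from $M_i$ so that $|X_i|$ becomes $\tau$. Remove $M(B)$ from $R$.

**Example 1 (Illustration of CCEA).** In the running example of [4], agent 1 has density $10$ on $[0,0.1)$ and $2$ on $[0.5,1)$, and agent 2 has density $3$ on $[0.3,1)$. In the first round, the ratios for $\{1\}$, $\{2\}$ and $\{1,2\}$ are $0.1$, $0.7$ and $0.4$, so agent 1 takes $[0,0.1)$. In the second they are $0.6$, $0.7$ and $0.4$. Agent 1 takes length $0.3$ from $[0.5,1)$, and agent 2 takes the rest of $[0.3,1)$. This is the outcome found in [4].

**Proposition 1.** *For piecewise constant valuations, CCEA is well defined and returns a balanced allocation.*

**Proposition 2.** *CCEA runs in polynomial time and cuts each basic interval into at most $n$ subintervals.*

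**Remark 1.** The bare existence of an algorithm with the properties in Theorem 1 is easier still. Split each basic interval equally among the agents who desire it, as in the Like mechanism of [1]. This is non-wasteful. It is robust envy-free because, in every interval that $i$ desires, nobody gets more than $i$.

However, this rule is not strategyproof. If two agents both report a uniform density on the whole cake, the first gets some piece $P$ of length $1/2$. If he desires only $P$, telling the truth gets him half of $P$. So the rule cannot replace CCEA in Theorem 2.

## 5 MEA — Market Equilibrium Algorithm

MEA chooses how much of each basic interval each agent gets so as to maximize $\prod_iV_i(X_i)$. Agents who desire nothing get nothing and are left out of the product. The maximum exists by compactness, and it is positive because an equal split has positive product.

**Proposition 3.** *For piecewise uniform valuations, every allocation that MEA can return is balanced.*

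Lemma 2 therefore applies to MEA, whichever maximizer it selects. It also identifies the two algorithms.

**Corollary 1.** *For piecewise uniform valuations, CCEA and MEA give every agent the same utility. In particular, CCEA solves the maximization problem of MEA.*

**Remark 2.** Theorem 2 of [4] states that MEA is discrete, polynomial-time, Pareto optimal and envy-free for all piecewise constant valuations. We recall the standard argument (see e.g. [19]), which is not used elsewhere in this paper.

A Pareto improvement would raise the product. Next, move an $\varepsilon$ fraction of $j$'s share of every basic interval to $i$. This cannot raise the product, so
$$(1-\varepsilon)\bigl(V_i(X_i)+\varepsilon V_i(X_j)\bigr)\le V_i(X_i).$$
Thus $(1-\varepsilon)V_i(X_j)\le V_i(X_i)$, and letting $\varepsilon\to0$ gives envy-freeness. Finally, as in [4], an exact maximizer of a product of rational linear utilities over divisible goods is computable in polynomial time by [9].

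## 6 Related work and discussion

Hashimoto et al. [12] characterized the probabilistic serial rule by ordinal fairness and non-wastefulness, and Heo and Yılmaz [13] extended this to indifferences. Lemma 1 and Propositions 1 and 2 are cake versions of known facts about that rule [12–14]. We prove them so that no work is left to a citation. Condition (1) is also the familiar exchange condition for lexicographically optimal flows [18].

The closest incentive results begin with Bogomolnaia and Moulin [6] on matching with dichotomous preferences. The proof in [4] adapts their argument and proceeds by induction on bottleneck sets. Inductions of this kind also appear in [3, 7]. Li, Plaxton and Sinha [17] prove group strategyproofness of a related egalitarian mechanism for sharing resources over several rounds.

For a cake the induction is delicate, because a lie that costs the liar nothing can change the later rounds. Suppose that $D_1=[0,0.1)$ and $D_2=[0,1)$. If agent 1 reports $[0,0.5)$, his utility is unchanged, but the piece of agent 2 shrinks from length $0.9$ to $0.5$. Lemma 2 allows for this, since it never compares two runs of an algorithm. It also argues point by point, so it does not matter that a lie changes the basic intervals.

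Direct comparisons of the truthful and manipulated outcomes have been used for *weak* group strategyproofness. Kurokawa, Procaccia and Shah [16] prove that property for the leximin rule in a framework that includes piecewise uniform cake cutting. Halpern et al. [11] and Suksompong and Teh [20] prove it for indivisible goods with binary valuations, where their rule fails the strong version [20].

Like [11], we finish with a count of disjoint bundles. Like [20], we disregard whatever a liar receives but does not desire. Both of those proofs follow paths in auxiliary graphs. Splitting the agents according to whether their pieces shrink removes the graphs and gives the strong property. We have not found this argument in earlier work.

## 7 Conclusion

The rounds of CCEA are needed only to compute a balanced allocation. Robust envy-freeness follows from balance alone. On piecewise uniform valuations, so do Pareto optimality, group strategyproofness and the agreement with MEA.

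## Appendix

### Proof of Lemma 1

Non-wastefulness follows from (B1).

Fix agents $i,j$, a density $v'$ ordinally equivalent to $v_i$, and $\lambda>0$. Let $U=\{x:v'(x)\ge\lambda\}$. Then $U\subseteq D_i$. Moreover, if $x\in U$ and $v_i(y)\ge v_i(x)$, then $y\in U$.

If $X_j\cap U$ is nonempty, choose a point $x$ in it with least $v_j(x)$. The choice of $x$, condition (B2) and the property of $U$ just noted give, in turn,
$$|X_j\cap U|\le t_j(x)\le t_i(x)\le|X_i\cap U|.$$
The inequality $|X_j\cap U|\le|X_i\cap U|$ also holds if $X_j\cap U$ is empty. Since $\int_Pv'=\int_0^\infty|P\cap\{v'\ge\lambda\}|\,d\lambda$ for every piece $P$, integrating over $\lambda$ gives $\int_{X_j}v'\le\int_{X_i}v'$. ∎

### Proof of Lemma 2

Let $L=\{i:|Y_i|<|X_i|\}$. The conclusion is clear for $i\in L$, and the hypothesis forces $D'_i=D_i$ for these agents. Every other agent satisfies
$$|Y_j\cap D_j|\ge|X_j|\qquad(j\notin L). \tag{3}$$
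Indeed, this is the hypothesis if $D'_j\ne D_j$, and otherwise $Y_j\subseteq D_j$ by (B1).

Take $j\notin L$ and $x\in Y_j\cap D_j$. By (B1), $x$ lies in some $X_i$. Suppose that $i\in L$. Then $x\in D_i=D'_i$, so $x$ lies in both $Y_j\cap D'_i$ and $X_i\cap D_j$. Applying (1) to $Y$ and to $X$ gives
$$|Y_j|\le|Y_i|<|X_i|\le|X_j|,$$
which contradicts $j\notin L$.

Hence the disjoint pieces $Y_j\cap D_j$ with $j\notin L$ all lie in $\bigcup_{i\notin L}X_i$, and so
$$\sum_{j\notin L}|Y_j\cap D_j|\le\sum_{j\notin L}|X_j|.$$
Every inequality in (3) is therefore an equality. ∎

### Proof of Proposition 1

*The rounds are well defined.* Suppose that $|X_i|\le\tau$ for all $i$ at the start of a round, as is true in the first round. Put $d_i=\tau-|X_i|$. By (2), we have $\sum_{i\in T}d_i\le|M(T)|$ for all nonempty $T\subseteq A$, with equality exactly for the minimizers.

Hall's theorem gives disjoint pieces $Z_i\subseteq M_i$ of length $d_i$ for all $i\in A$. Those with $i\in B$ fill $M(B)$. So Step 3 is possible, and the other $Z_i$ avoid $M(B)$.

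If $i\in A\setminus B$, then $M_i\not\subseteq M(B)$, since otherwise $B\cup\{i\}$ would be a larger minimizer. Therefore:

**(a)** An active agent $i\notin B$ stays active, and his next menu is $M_i\setminus M(B)$.

This menu contains $Z_i$. In the next round, then, each active agent either has length $\tau$ already or reaches it by adding the part $Z_i$ of his menu. The $Z_i$ are disjoint, so all ratios (2) in that round are at least $\tau$. Therefore:

**(b)** The value of $\tau$ never decreases.

In particular, our supposition holds again in the next round. Each round removes at least one whole basic interval, so there are at most $m$ rounds.

*The output is balanced.* All of $D$ is handed out, and agents receive only cake they desire, so (B1) holds. For (B2), let $x\in X_j\cap D_i$ be handed out in a round with value $\tau$.

Agent $j$ ends that round with length $\tau$. His whole menu is removed, so all cake he gets later is worse for him than $x$. Thus $t_j(x)\le\tau$.

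Agent $i$ is active in that round, and his density on his menu is some $h\ge v_i(x)$. By (a), it remains $h$ up to and including the first round, from this one on, in which $i\in B$. Such a round exists because $R$ eventually becomes empty. By (b), he ends it with length at least $\tau$. All this cake has density at least $h$, since the density on his menu never increases. Thus $t_i(x)\ge\tau$. ∎

### Proof of Proposition 2

In each of the at most $m$ rounds, take a variable $z_{iJ}\ge0$ for each $i\in A$ and each basic interval $J\subseteq M_i$. Maximize $\theta$ subject to
$$\sum_iz_{iJ}\le|J|\quad\text{for all }J,\qquad |X_i|+\sum_Jz_{iJ}=\theta\quad\text{for all }i\in A.$$
Summing the equations over $i\in B$ shows that $\theta\le\tau$, and the pieces $Z_i$ of the previous proof attain $\tau$. So this linear program computes $\tau$ and suitable pieces $Z_i$, each using at most one subinterval of each $J$.

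The minimizers in (2) are the nonempty sets $T$ with $M(T)=\bigcup_{j\in T}Z_j$. Start from $T=A$ and repeatedly delete an agent $i$ with $M_i\not\subseteq\bigcup_{j\in T}Z_j$. No member of a minimizer is ever deleted, and the final set is a minimizer, so it is $B$. Step 3 gives $Z_i$ to each $i\in B$. Each basic interval is thus divided only once, into at most $n$ subintervals.

It remains to bound the size of the numbers. Each $|X_i|$ is $0$ or an earlier value of $\tau$. Let $q$ be a common denominator of the breakpoints, and let $b_r\le n$ be the size of the $r$th bottleneck set. By (2), the $r$th value of $\tau$ has denominator dividing $qb_1\cdots b_r\le qn^m$. It lies in $[0,1]$, so all the linear programs have polynomial size. ∎

### Proof of Proposition 3

MEA allocates only cake in $D$. If part of $D$ were unallocated, or held by an agent who does not desire it, then giving some of it to an agent who does would raise the product. So (B1) holds, and $V_i(X_i)=k_i|X_i|$.

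Suppose that $X_j\cap D_i\ne\emptyset$ and $|X_j|>|X_i|$. Move a piece of $X_j\cap D_i$ of length $\varepsilon$ from $j$ to $i$, where $0<\varepsilon<|X_j|-|X_i|$. Then
$$(|X_i|+\varepsilon)(|X_j|-\varepsilon)>|X_i|\,|X_j|,$$
so the product rises, a contradiction. Hence (1) holds. ∎

### Proof of Corollary 1

By Propositions 1 and 3, the outputs $X$ of CCEA and $Y$ of MEA are balanced for the same profile. Lemma 2 with $D'_i=D_i$ for all $i$ gives $|Y_i|\le|X_i|$ for all $i$. Exchanging $X$ and $Y$ gives equality. The utilities, and hence their products, agree. ∎

### Proof of Theorem 1

CCEA is discrete and polynomial-time by Proposition 2. Its output is balanced by Proposition 1, and so it is robust envy-free and non-wasteful by Lemma 1. ∎

### Proof of Theorem 2

By Proposition 2 and Corollary 1, both algorithms are discrete and can be run in polynomial time. By Propositions 1 and 3, both return balanced allocations, which are robust envy-free by Lemma 1.

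A balanced allocation $X$ has $\sum_i|X_i\cap D_i|=|D|$, and no allocation has a larger sum. A Pareto improvement would raise this sum, so $X$ is Pareto optimal.

Finally, let $X$ be the truthful outcome, and let $Y$ be the outcome after a coalition misreports. If no member of the coalition loses, then the hypothesis of Lemma 2 holds, so no agent gains. Both algorithms are therefore group strategyproof. ∎
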